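\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem*{thm*}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{pro}[thm]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{definition}[thm]{\sc Definition}
\newtheorem*{rem*}{\it Remark}
\newtheorem*{exa*}{\it Example}

\def\CC{{\mathbb C}}
\def\Oo{{\mathcal O}}
\def\Pp{{\mathcal P}}
\def\aaa{{\mathfrak a}}
\def\mmm{{\mathfrak m}}
\def\Bl{\operatorname{Bl}}
\def\lct{\operatorname{lct}}
\def\Newt{\operatorname{Newt}}
\def\mult{\operatorname{mult}}
\def\ini{\operatorname{in}}

\title{\sc Log-canonical threshold of a curve by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Aprodu and Naie which
expresses the log-canonical threshold of a curve singularity on a
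smooth surface through term ideals in adapted local parameters.  The
proof consists in differentiating the equation of the curve and
keeping track of its order along one exceptional divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $C=(f)$ be a curve on a smooth complex affine surface $X$, and let
$P$ be an isolated singular point of $C$.  Given local parameters
$\Pp=(x,y)$ at $P$, the monomials that occur in the Taylor series of
$f$ generate the {\it term ideal} $\aaa_{C,\Pp}$.  The log-canonical
threshold of this ideal can be read on its Newton polygon and is an
upper bound for the threshold of $C$.  The purpose of this note is to
give an elementary proof that the bound is attained by parameters of
the following kind.

\begin{definition}[see \cite{ApNa}]
  \label{d:adapted}
Let $K$ be the cluster of the points blown up in the minimal log
resolution of $C$ at $P$.  The system $(x,y)$ is {\it adapted} for $C$
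if some free point of $K$ lies on $(y)$ and none lies on $(x)$.
\end{definition}

The cluster of an ordinary multiple point has no free point.  In that
case, and only then, we agree that every system is adapted, so that
the set below is never empty.

\begin{thm*}[\ref{th:theResult}]
For every germ of curve $C$ having an isolated singularity at $P$,
\[
  \lct(C;P)
  = \min\,\{\lct(\aaa_{C,\Pp}) \mid \text{$\Pp$ is adapted for $C$}\}.
\]
\end{thm*}

This is the main theorem of \cite{ApNa}, where it is deduced from the
combinatorics of Enriques diagrams.  The existence of analytic
coordinates in which the Newton polygon gives the threshold goes back
to Varchenko \cite[Theorem 4.4]{Va}.  Other proofs and extensions use
weighted blow-ups and successive changes of coordinates
(\cite[Theorem 6.40]{KoSmCo}, \cite{Pa}), Eisenbud--Neumann diagrams
and Newton trees \cite{ArCaLuMe, CaVe}, the valuative tree
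\cite{FaJo}, or estimates of integrals \cite{Co}.

The shortest earlier argument known to us, and the closest to ours, is
Kawakita's proof \cite{Ka} that a divisor $E$ computing a minimal log
discrepancy of a log-canonical pair on a smooth surface comes from a
weighted blow-up.  He obtains a parameter of maximal order along $E$
from Zariski's subspace theorem, performs the corresponding weighted
blow-up, locates the centre of $E$ on it, applies inversion of
adjunction there, and concludes by factoring an initial form.  We keep
his choice of parameter and the factorization.  The subspace theorem,
the study of the weighted blow-up and inversion of adjunction are all
replaced by the identity $dx\wedge dg=\partial_yg\,dx\wedge dy$.

The way we use this identity is borrowed from the theory of polynomial
automorphisms.  Differentiating until the leading terms stop
cancelling, and bounding the loss at each step by a Jacobian, is the
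method behind the degree inequality of Shestakov and Umirbaev
\cite{ShUm}, as simplified by V\'en\'ereau \cite{Ve} and Kuroda
\cite{Ku}.  Our contribution is the observation that this method,
applied to the order along $E$ instead of the degree, yields the
theorem.  The resulting inequality is proved in
\S\ref{s:derivatives} and the theorem is deduced in \S\ref{s:last}.
The only facts quoted about thresholds are the standard ones of
\S\ref{s:notation}.

\section{Preliminaries and notation}
\label{s:notation}

We write $\Oo$ for the local ring of $X$ at $P$ and $\mmm$ for its
maximal ideal.  Local parameters are regular functions on $X$, and all
thresholds are taken at $P$.  A general reference is
\cite[Chapter 9]{La}.

\subsection{Log-canonical threshold}

Let $\mu:Y\to X$ be the minimal log resolution of $C$ at $P$; if $P$
is a node, we take for $\mu$ the blowing up of $P$.  Denote by
$E_\alpha$ the exceptional curves, $E_1$ being the first one, and by
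$k_\alpha$ and $e_\alpha$ their coefficients in $K_{Y|X}$ and in
$\mu^\ast C$.  Then
\begin{equation}
  \label{eq:lctCurve}
  \lct(C;P) = \min_\alpha\frac{k_\alpha+1}{e_\alpha}.
\end{equation}
The strict transform of $C$ would contribute the value $1$ to this
minimum.  It can be left out because $(k_1+1)/e_1=2/\mult_PC\leq1$.

\subsection{Term ideals and weights}

Let $\Pp=(x,y)$ be any system of local parameters.  The function $f$
belongs to $\aaa_{C,\Pp}$ in the completion of $\Oo$, hence in $\Oo$.
As a larger ideal has a threshold at least as large,
\begin{equation}
  \label{eq:easy}
  \lct(C;P)\leq\lct(\aaa_{C,\Pp}).
\end{equation}

Give $x$ and $y$ positive integer weights $p$ and $q$.  For
$0\neq g\in\Oo$, let $w(g)$ be the least weight of a monomial in the
Taylor series of $g$, and let the {\it initial form}
$\ini(g)\in\CC[x,y]$ be the sum of the terms of weight $w(g)$.  We set
$w(0)=\infty$.

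By Howald's formula \cite{Ho}, the threshold of a monomial ideal
$\aaa$ is the largest $\xi$ such that $(1,1)\in\xi\cdot\Newt(\aaa)$,
where $\Newt(\aaa)$ is the convex hull of the exponents of the
monomials in $\aaa$.  The polygon $\Newt(\aaa_{C,\Pp})$ lies in the
half-plane $\{(i,j)\mid pi+qj\geq w(f)\}$, so
\begin{equation}
  \label{eq:weights}
  \lct(\aaa_{C,\Pp})\leq\frac{p+q}{w(f)}.
\end{equation}

\subsection{Adapted systems}
\label{ss:adapted}

A point infinitely near to $P$ is {\it free} if it lies on exactly one
exceptional curve.  It is said to lie on a curve of $X$ if it lies on
the strict transform of that curve.  We identify the tangent
directions at $P$ with the points of $E_1\subset\Bl_PX$.  These points
are free, and every point of $K$ other than $P$ is equal or infinitely
near to a direction that belongs to $K$.  So, if $K\neq\{P\}$, then
$(x,y)$ is adapted exactly when the tangent direction of $(y)$ belongs
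to $K$ and that of $(x)$ does not.  Since $K$ is finite, adapted
systems exist.

\section{Derivatives and orders of vanishing}
\label{s:derivatives}

In this section we fix an exceptional curve $E=E_\alpha$ and a system
of local parameters $(x,y)$.  Let $v$ be the order of vanishing along
$E$ and set
\[
  A=k_\alpha+1, \qquad p=v(x), \qquad q=v(y).
\]
Thus the pull-back of $dx\wedge dy$ has order $A-1$ along $E$.  Since
$dx$ and $dy$ form a basis of the $1$-forms near $P$, the partial
derivative $\partial_y$ maps $\Oo$ to itself.  It acts term by term on
Taylor series.

\begin{lem}
  \label{l:derivative}
Every non-zero $g\in\Oo$ satisfies
\[
  v(g)\leq v(\partial_yg)+A-p.
\]
In particular $p+q\leq A$.
\end{lem}

\begin{proof}
Let $t$ be an equation of $E$ at a general point.  Put $e=v(g)$ and
write $x=t^pu_1$ and $g=t^eu_2$, with $u_1$ and $u_2$ regular at that
point.  Then
\[
  \partial_yg\;dx\wedge dy = dx\wedge dg
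  = t^{p+e-2}\,(pu_1\,dt+t\,du_1)\wedge(eu_2\,dt+t\,du_2).
\]
The left-hand side has order $v(\partial_yg)+A-1$ along $E$.  The
right-hand side has order at least $p+e-1$, because $dt\wedge dt=0$.
This is the first inequality, and the second one is the case $g=y$.
\end{proof}

Let $w$ and $\ini$ be defined by the weights $p$ and $q$.  The
functions $v$ and $w$ agree on monomials.  Moreover $v\geq w$ on
$\Oo$, since $g$ differs from a truncation of its Taylor series by an
element of $\mmm^{w(g)}$.  Applied to $g-\ini(g)$, this gives
$v(g-\ini(g))>w(g)$.  Hence
\begin{equation}
  \label{eq:initial}
  v(g)=w(g) \quad\text{if and only if}\quad v(\ini(g))=w(\ini(g)).
\end{equation}
The next statement bounds $v$ from above when the order of $y$ cannot
be raised by subtracting a term in $x$.

\begin{pro}
  \label{p:main}
Suppose that $p\leq q$ and that $v(y-\lambda x^b)\leq q$ for all
$\lambda\in\CC$ and all integers $b\geq1$.  Then every non-zero
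$g\in\Oo$ satisfies
\[
  v(g)\leq\frac{A}{p+q}\,w(g).
\]
\end{pro}

\begin{proof}
Since $p+q\leq A$, we may assume that $v(g)>w(g)$.

Write $p/q=a/b$ in lowest terms.  A non-zero weighted homogeneous
polynomial is a monomial times a binary form in $y^a$ and $x^b$.  Up
to a constant, it is therefore the product of a monomial and of
binomials $y^a-\lambda x^b$ with $\lambda\in\CC^\ast$.  These binomials
have weight $aq$.  At most one of them has order $v>aq$, since the
difference of two of them has order $v(x^b)=aq$.  By
(\ref{eq:initial}) and our assumption, such a binomial does occur in
$\ini(g)$; call it $h$.  It follows that
\begin{equation}
  \label{eq:noCancel}
  \text{$v=w$ on the weighted homogeneous polynomials not divisible
  by $h$.}
\end{equation}

Write $\ini(g)=h^nr$ with $r$ not divisible by $h$.  The hypothesis on
$y$ excludes $a=1$, so
\begin{equation}
  \label{eq:count}
  w(g)\geq naq\geq 2nq\geq n(p+q).
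\end{equation}

Now differentiate $n$ times.  In $\CC[x,y]$ we have
\[
  \partial_y^n\ini(g)\equiv n!\,(ay^{a-1})^n\,r \pmod{h}.
\]
As $h$ is prime to $y$, it does not divide $\partial_y^n\ini(g)$.  In
particular this polynomial is non-zero, so it is the initial form of
$\partial_y^ng$.  Its weight is $w(g)-nq$, and (\ref{eq:initial}) and
(\ref{eq:noCancel}) give $v(\partial_y^ng)=w(g)-nq$.  Applying Lemma
\ref{l:derivative} $n$ times, we get
\begin{equation}
  \label{eq:parachute}
  v(g)\leq v(\partial_y^ng)+n(A-p)=w(g)+n(A-p-q).
\end{equation}
Here $A-p-q\geq0$, and $n\leq w(g)/(p+q)$ by (\ref{eq:count}).  So the
right-hand side is at most $A\,w(g)/(p+q)$.
\end{proof}

\section{The result}
\label{s:last}

It remains to apply the proposition to a divisor that computes the
threshold, after checking that its hypotheses can be met by an adapted
system.

\begin{thm}[Aprodu--Naie]
  \label{th:theResult}
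For every germ of curve $C$ having an isolated singularity at $P$,
\[
  \lct(C;P)
  = \min\,\{\lct(\aaa_{C,\Pp}) \mid \text{$\Pp$ is adapted for $C$}\}.
\]
\end{thm}

\begin{proof}
Choose $E$ attaining the minimum in (\ref{eq:lctCurve}).  With the
notation of \S\ref{s:derivatives}, $\lct(C;P)=A/v(f)$.  Let $v(\mmm)$
be the least value of $v$ on $\mmm$.  For $z\in\mmm\setminus\mmm^2$,
\begin{equation}
  \label{eq:transverse}
  v(z)=v(\mmm)
  \quad\text{if the tangent direction of $(z)$ is not in $K$.}
\end{equation}
Indeed, $z$ generates $\mmm\cdot\Oo_{\Bl_PX}$ at every point of $E_1$
except that direction, while the image of $E$ in $\Bl_PX$ is either
$E_1$ or a point of $K$.

Among the adapted systems choose one, $\Pp=(x,y)$, for which $q=v(y)$
is largest.  This is possible because $q<A$ by Lemma
\ref{l:derivative}.  By (\ref{eq:transverse}), $p=v(x)=v(\mmm)\leq q$.
Suppose that some $z=y-\lambda x^b$ had $v(z)>q$.  Then $v(z)>v(\mmm)$,
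so the tangent direction of $(z)$ would belong to $K$.  By
\S\ref{ss:adapted} the system of local parameters $(x,z)$ would be
adapted, against the maximality of $q$.

Proposition \ref{p:main} therefore applies to $f$.  Together with
(\ref{eq:weights}), it gives
\begin{equation}
  \label{eq:final}
  \lct(\aaa_{C,\Pp})\leq\frac{p+q}{w(f)}\leq\frac{A}{v(f)}=\lct(C;P).
\end{equation}
The opposite inequality (\ref{eq:easy}) holds for every system, and
the theorem is proved.
\end{proof}

\begin{rem*}
The proof also recovers the known fact \cite{FaJo, Ka} that the order
along $E$ is a monomial valuation.  Both inequalities in
(\ref{eq:final}) are equalities, and this forces $A=p+q$.  That is
clear if $v(f)=w(f)$.  Otherwise $a\geq2$ gives $p<q$, so that
$n(p+q)<w(f)$ in (\ref{eq:count}), and the bound of Proposition
\ref{p:main} is strict unless $A=p+q$.  Once $A=p+q$, the proposition
shows that $v=w$ on $\Oo$.
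\end{rem*}

We end with the running example of \cite{ApNa}, which shows that the
estimate (\ref{eq:parachute}) is sharp.

\begin{exa*}
Let $f=(x^3-y^2)^2-x^5y$ and let $E$ be the last of the five
exceptional curves of the minimal log resolution.  Then $p=4$, $q=6$,
$A=11$ and $v(f)=26$.  The initial form of $f$ is $(y^2-x^3)^2$, so
$w(f)=24$ and $n=2$.  After two differentiations the cancellation
along $E$ has disappeared: $\partial_y^2f=12y^2-4x^3$ has order $12$.
Inequality (\ref{eq:parachute}) reads $26\leq12+2\cdot7$ and is an
equality.  The ratio $A/v(f)=11/26$ attached to $E$ exceeds the ratio
$(p+q)/w(f)=5/12$ given by the Newton polygon, and the latter is the
log-canonical threshold of the curve.
\end{exa*}

\end{document}
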